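\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tp}{top}

\title{Exact alphabet size for simultaneous pattern avoidance.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern is a string of variables. A sequence avoids it if none of its
factors is obtained from the pattern by substituting nonempty strings for
the variables.

Let $\mu(n)$ be the least size of an alphabet over which one infinite
sequence avoids all avoidable patterns with at most $n$ variables. It was
known that $n+1\le\mu(n)\le 2n+4$.

We prove that $\mu(n)=n+1$ for all $n\ge100$. If only $s$ of these patterns
have to be avoided, the number of letters needed in the worst case is
$\min\{n,\log_2(n\log_2n+\log_2s)\}+O(1)$.
\end{abstract}

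\section{Introduction}

A \emph{pattern} is a nonempty string whose letters are called variables. A
pattern $p$ \emph{occurs} in a string or sequence $w$ if $h(p)$ is a factor
(substring) of $w$ for some substitution $h$ that replaces every variable by
a nonempty string. Otherwise $w$ \emph{avoids} $p$. A pattern is
\emph{avoidable} if some infinite sequence over a finite alphabet avoids it.
For example, $xx$ can be avoided with three letters~\cite{thue}, and $xyx$
is not avoidable.

Bean, Ehrenfeucht and McNulty~\cite{bem} and Zimin~\cite{zimin} found which
patterns are avoidable. The next question is how large the alphabet must be.
Let $\mu(n)$ be the least $k$ such that a single infinite sequence over $k$
letters avoids \emph{all} avoidable patterns with at most $n$ variables.
(This is called global avoidability in~\cite{mcnulty}.) More generally, let
$\mu(n,s)$ be the least $k$ such that any $s$ of these patterns are avoided
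by a common infinite sequence over $k$ letters.

There is an easy lower bound. A nonempty string is \emph{doubled} if each of
its letters appears in it at least twice. Doubled patterns are
avoidable~\cite{bem}. Every string of length $2^n$ over $n$ letters has a
doubled factor: if some letter appears only once, cut the string there and
apply induction to the longer part. This factor is an occurrence of itself,
so
$$
\mu(n)\ge n+1 .
$$

Baker, McNulty and Taylor~\cite{bmt} obtained an upper bound that is linear
in $n$. The best published bound,
$$
\mu(n)\le 2n+4,
$$
was proved by Mel'nichuk in the 1990s; see~\cite{melnichuk} and McNulty's
account~\cite{mcnulty}. The latter paper also shows that doubled patterns
alone can be avoided with $n+2$ letters for even $n\ne4$ and with $n+3$
letters for odd $n$. For one pattern the published upper bound is again
$2n+4$, and Clark~\cite{clark} found a pattern that needs five letters.

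We show that the easy lower bound is the right answer:
$$
\mu(n)=n+1\qquad\text{for all } n\ge100 .
$$
This also gives the exact answer, $n+1$, for doubled patterns. Some
restriction on $n$ is necessary, since $\mu(1)=3$. For $2\le n<100$ we prove
only that $\mu(n)\le n+14$. We also show that, uniformly in $n\ge2$ and
$s\ge1$,
$$
\mu(n,s)=\min\{\,n,\ \log(n\log n+\log s)\,\}+O(1).
$$
(All logarithms are binary.)

The method comes from Rumyantsev's bound for the generalized repetition
threshold~\cite{rumyantsev}. He arranges positions into a hierarchy of ranks
and fills them with incompressible bits; a forbidden repetition would then
give too short a description of these bits. We write the positive ranks as
letters and put incompressible bits at the positions of rank zero. A few
short strings cannot spell out many of these bits. So some place in our
building blocks is covered only by long images of variables, and this lets
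us pass to a shorter occurrence. We need only finitely many random bits, so
a union bound replaces the Lov\'asz local lemma used in~\cite{rumyantsev}.

\section{Ranks and random blocks}

The \emph{rank} $\rho_i$ of a positive integer $i$ is the exponent of the
largest power of $2$ that divides $i$. Let
$\rho=\rho_1\rho_2\ldots=010201030102010\ldots$, and let $Z_t$ be the prefix
of $\rho$ of length $2^t-1$. For every $t$ we have
\begin{equation}\label{ruler}
\rho=Z_t\,(\rho_1+t)\,Z_t\,(\rho_2+t)\,Z_t\ldots
\end{equation}
Thus the string between two consecutive letters that are at least $t$ is
exactly $Z_t$. Between two equal letters of $\rho$ there is a greater one.
So the greatest letter of a nonempty factor $u$, denoted by $\tp(u)$, appears
in $u$ only once.

We use the following criterion (see~\cite{zimin}, and
also~\cite{bem} and~\cite[Chapter~3]{lothaire}).

\begin{theorem}[Zimin]\label{zimin}
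A pattern is avoidable if and only if it does not occur in $\rho$.
\end{theorem}

Fix an integer $d\ge7$ and put
$$
A=\{0,\bar0,1,2,\ldots,d\},\qquad k=d+2,\qquad M=2^d,\qquad \ell=8d .
$$
Note that $k^2\le M$ and $\ell<M$. The \emph{projection} $\pi$ replaces
$\bar0$ by $0$ and keeps the other letters. The rank of a letter is its
projection.

A \emph{table} $\omega$ consists of bits $\omega(a,i)$, one for each $a\in A$
and each odd $i$ with $0<i<M$. It defines a \emph{block} $\varphi(a)$ for
every $a\in A$, with positions $0,\ldots,M-1$. Position $0$ carries the
letter $d$, an even position $i>0$ carries $\rho_i$, and an odd position $i$
carries $0$ or $\bar0$ according to $\omega(a,i)$. So
$\pi(\varphi(a))=dZ_d$ for all $a$.

We extend $\varphi$ to strings by concatenation. The \emph{phase} of a
position in $\varphi(v)$ is its number inside its block. Since $\varphi(d)$
begins with $d$, the strings $\varphi^i(d)$ converge to an infinite sequence
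$\varphi^\infty(d)$.

A nonempty string over $A$ is \emph{admissible} if it is shorter than $\ell$
and its projection is a factor of $dZ_d\,dZ_d\ldots$ Such a string is
determined by its starting phase, its length and at most $\ell/2$ bits.
Hence there are at most $8d\,2^{5d}$ admissible strings.

A table is \emph{separating} if no string of length $\ell$ appears at two
different places inside the blocks (in one block or in two). Below, a random
table has independent unbiased bits.

\begin{lemma}\label{separating}
A random table is separating with probability at least $1-2^{-d}$. If the
table is separating, all appearances in $\varphi(v)$ of a string of length
at least $\ell$ start at the same phase.
\end{lemma}

\begin{proof}
Two windows of length $\ell$ can coincide only if their starting phases have
the same parity. In that case their coincidence requires $\ell/2=4d$
equalities between bits. These equalities are independent even for
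overlapping windows, since they form no cycles. There are at most
$(kM)^2\le2^{3d}$ pairs of windows, which gives the first claim.

If a string contains the letter $d$, this letter fixes its phase. If not,
each of its appearances lies inside a block, and we apply the definition.
\end{proof}

Consider an occurrence of a pattern $q$ in $\varphi(v)$, that is, a
substitution $h$ together with a fixed place of $h(q)$ in $\varphi(v)$. Every
appearance of a variable in $q$ \emph{covers} an interval of positions. A
variable $x$ is \emph{long} if $|h(x)|\ge\ell$ and \emph{short} otherwise.
Let $S$ be the set of phases of the positions covered by short variables.
A phase $j$ is \emph{free} if
\begin{itemize}
\item $j\notin S$ and $j\le M-\ell$;
\item no position of phase $j$ is among the last $\ell$ positions covered by
an appearance of a long variable.
\end{itemize}

The next statement adapts to our blocks the reduction used by
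Mel'nichuk~\cite{melnichuk}. Deleting a variable means erasing all its
appearances.

\begin{theorem}\label{descent}
Let $\mathcal Q$ be a set of patterns that contains every nonempty string
obtained from one of its members by deleting variables. Assume that the
table is separating and that, for every $v$, every occurrence in
$\varphi(v)$ of a pattern from $\mathcal Q$ has a free phase. Then
$\varphi^\infty(d)$ avoids all avoidable patterns in $\mathcal Q$.
\end{theorem}

\begin{proof}
By Theorem~\ref{zimin} it is enough to show that every $q\in\mathcal Q$ that
occurs in $\varphi^i(d)$ also occurs in $\rho$. We use induction on $i$. For
$i=0$ the pattern has length one. Now let $q$ occur in $\varphi(v)$, where
$v=\varphi^{i-1}(d)$, with substitution $h$. Take a free phase $j$ and mark
all positions of this phase.

Let $R$ be the cyclic shift of $dZ_d$ that starts at phase $j$. For $c\ge0$
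let $R_c$ be $R$ with its only letter $d$ replaced by $c+d+1$. Since
$Z_{d+1}=Z_d\,d\,Z_d$, equation~\eqref{ruler} with $t=d+1$ shows that
\begin{equation}\label{suffix}
R\,R_{\rho_1}\,R\,R_{\rho_2}\,R\ldots\quad\text{is a suffix of }\rho .
\end{equation}
If $h(q)$ contains no marked position, then $\pi(h(q))$ is a factor of $R$
and we are done.

Otherwise keep the variables that cover marked positions and delete the
others. This gives a pattern $q'\in\mathcal Q$. A kept variable $x$ is long,
so by Lemma~\ref{separating} the marked positions are placed in the same way
in all its appearances. The $\ell$ letters that start at such a position lie
in one block and in the same appearance of $x$. As the table is separating,
they determine the letter of $v$ that produced this block. Let $h'(x)$ be
the list of these letters of $v$, one for each marked position in $h(x)$. It
is the same for all appearances of $x$. The string $h'(q')$ lists the
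letters that produced several consecutive blocks, so it is a factor of $v$.
By the induction hypothesis, $g'(q')$ is a factor of $\rho$ for some
substitution $g'$.

We now define a substitution $g$ for $q$. For a deleted variable $y$ put
$g(y)=\pi(h(y))$. For a kept variable $x$, let $x^-$ be the projection of the
part of $h(x)$ before its first marked position. Let $x^+$ be the projection
of the part from its last marked position on. If $g'(x)=c_1\ldots c_m$, put
$$
g(x)=x^-\,R_{c_1}\,R\,R_{c_2}\,R\ldots R\,R_{c_m}\,x^+ .
$$
Suppose that $q$ has a factor $xUz$, where $x,z$ are kept variables and $U$
consists of deleted ones. Then $x^+g(U)z^-$ is the projection of the stretch
from one marked position up to the next one, so it equals $R$. Likewise, the
projection of $h(q)$ before its first marked position is a suffix of $R$,
and from its last marked position on it is a prefix of $R$. Therefore, if
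$g'(q')=e_1\ldots e_N$, then $g(q)$ is a factor of
$R\,R_{e_1}R\ldots R\,R_{e_N}R$. By~\eqref{suffix} it is a factor of $\rho$.
\end{proof}

To find free phases we need to control $S$. A \emph{run} is a maximal
nonempty stretch of consecutive short variables in $q$. We \emph{select} the
run at the beginning of $q$, if there is one. For every long variable $x$ we
also select, among the runs that directly follow an appearance of $x$, the
one with the longest image (the leftmost one in case of a tie).

\begin{lemma}\label{runs}
Let the table be separating and let $q$ have at most $n$ variables. Then at
most $n$ runs are selected, and $S$ is the set of phases covered by them. If
$|S|<M/2$ and $(n+1)\ell\le M/2$, there is a free phase.
\end{lemma}

\begin{proof}
If there are any runs, there are at most $n-1$ long variables, which gives
the first claim. By Lemma~\ref{separating} all appearances of a long
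variable $x$ end at the same phase. So all runs that follow $x$ start at the
same phase, and the longest one covers the phases of the others. Finally,
the condition $j\le M-\ell$ and each of the long variables exclude at most
$\ell$ phases apiece.
\end{proof}

\section{Weak upper bound}

We start with a bound that uses only incompressibility: if $S$ were large,
many bits of the table would have a short description.

\begin{theorem}\label{weak}
For all $n\ge2$ and $s\ge1$,
$$
\mu(n,s)\le\lceil\log(n\log n+\log s)\rceil+12 .
$$
\end{theorem}

\begin{proof}
Put $d=\lceil\log(n\log n+\log s)\rceil+10$. Then
\begin{equation}\label{size}
M\ge36dn+4\log s .
\end{equation}
Indeed, $M/2\ge4\log s$ is clear. The inequality $2^{x-1}\ge36xn$ holds at
$x=\log(n\log n)+10\le12\log n$, because $512\ge36\cdot12$. So it holds for
all larger $x$, and in particular $M/2\ge36dn$.

Let $\mathcal Q$ consist of the $s$ given patterns and all patterns obtained
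from them by deleting variables. Then $|\mathcal Q|\le s2^n$. The
\emph{description} of an occurrence consists of
\begin{itemize}
\item the pattern $q\in\mathcal Q$;
\item for each variable, either the label ``long'' or its image, which is an
admissible string;
\item for each selected run, its starting phase and the letters of $v$ that
produced its first block and the next block (any letter if there is no next
block).
\end{itemize}
The first two items determine the selected runs and their images. The number
of possible descriptions, for all tables together, is at most
$$
s2^n\,(8d\,2^{5d}+1)^n\,(Mk^2)^n\le s\,2^{8dn}.
$$

A description tells us the first $M$ letters of each selected run (all of
them, if there are fewer) and their places in the blocks. So it determines
the set of phases covered by these runs. For each odd phase $i$ in this set
it prescribes the value of some bit $\omega(a,i)$. Call the description
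\emph{large} if this set has at least $M/2$ elements. The set is a union of
at most $n$ cyclic intervals, so it then contains at least $M/4-n/2$ odd
phases.

Hence a random table agrees with a given large description with probability
at most $2^{-M/4+n/2}$. By~\eqref{size}, it agrees with some large
description with probability at most
$$
s\,2^{8dn+n/2-M/4}\le 2^{n/2-dn}\le 1/4 .
$$
By Lemma~\ref{separating} there is a separating table that agrees with no
large description. For this table every occurrence has $|S|<M/2$.
Also $(n+1)\ell\le M/2$ by~\eqref{size}. Lemma~\ref{runs} gives a free phase,
and Theorem~\ref{descent} gives the required sequence over $d+2$ letters.
\end{proof}

To apply this to all patterns at once, we count the ones that matter. Call a
nonempty string \emph{strongly doubled} if each of its letters appears in it
at two nonadjacent positions. Call a string \emph{thin} if it has no strongly
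doubled factor. A nonempty thin string has the form
\begin{equation}\label{split}
u_1\,a\,u_2\quad\text{or}\quad u_1\,aa\,u_2,
\end{equation}
where $u_1,u_2$ are thin and do not contain the letter $a$.

\begin{lemma}\label{thin}
Over a fixed alphabet of $r$ letters there are at most $2^{3\cdot2^r}$ thin
strings, and all of them are shorter than $2^{r+1}-1$.
\end{lemma}

\begin{proof}
The bound on the length follows from~\eqref{split} by induction. The number
$T(r)$ of thin strings satisfies $T(0)=1$ and
$T(r)\le1+2r\,T(r-1)^2\le2^{r+1}T(r-1)^2$. Hence
$\log T(r)\le2^r\sum_{i\ge1}(i+1)2^{-i}=3\cdot2^r$.
\end{proof}

\begin{corollary}\label{fourteen}
$\mu(n)\le n+14$ for all $n\ge2$.
\end{corollary}

\begin{proof}
Take all patterns over one set of $n$ variables. A pattern that occurs in
$\rho$ is thin: in each of its factors, the variable that covers the greatest
letter appears only once. Replace every avoidable pattern by its shortest
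prefix that does not occur in $\rho$. This prefix is a thin string followed
by one variable, so there are $s\le n\,2^{3\cdot2^n}$ such prefixes. They are
avoidable by Theorem~\ref{zimin}, and it is enough to avoid them. Since
$(n+1)\log n\le2^n$, we have $n\log n+\log s\le2^{n+2}$. Now apply
Theorem~\ref{weak}.
\end{proof}

\section{The final upper bound}

To remove the remaining $13$ letters we must count variables exactly. We show
that spelling out a long stretch of random bits takes at least one short
variable for each letter of small rank. Then too few variables are left for
the letters of large rank.

In this section $n\ge100$ and $d=n-1$, so $A$ has $n+1$ letters. Define an
integer $r$ and numbers $K,\delta$ by
$$
16d\le2^r<32d,\qquad K=2^{d-r},\qquad \delta=\frac1{2n\ell2^r}.
$$
Then $\ell\le2^r$ and
\begin{equation}\label{room}
\frac{\delta^2K}{\ell^2}=\frac{2^d}{4n^2\ell^42^{3r}}
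>\frac{2^d}{2^{29}n^2d^7}\ge8d .
\end{equation}
The last inequality says that $2^d\ge2^{32}(d+1)^2d^8$. It holds for $d=99$,
and hence for all larger $d$. It follows that $\delta K\ge2$, that $2^r$
divides $K$, and that $(n+1)\ell\le M/2$.

A \emph{segment} is a set of $K$ consecutive positions of one block. For an
admissible string $u$, let $t(u)$ be the greatest rank in $u$ and let $b(u)$
be the number of letters of rank zero. Put
$$
F(u)=2^{-t(u)-b(u)-1}.
$$

\begin{lemma}\label{frequency}
There is a separating table such that every admissible string $u$ appears at
most $(F(u)+\delta)K$ times inside every segment.
\end{lemma}

\begin{proof}
Fix $u$ and a segment, and take a random table. The segment has at most
$K2^{-t(u)-1}+1$ places for the letter of greatest rank in $u$. Each of them
gives an appearance of $u$ with probability at most $2^{-b(u)}$. So the
expected number of appearances is at most $F(u)K+1\le(F(u)+\delta/2)K$.

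We use McDiarmid's inequality~\cite{mcdiarmid}. If a function of $m$
independent bits changes by at most $c$ when one bit is changed, then it
exceeds its mean by $\tau$ or more with probability at most
$\exp(-2\tau^2/(mc^2))$. Here $m=K/2$, $c=\ell$ and $\tau=\delta K/2$.
By~\eqref{room} the probability is at most $e^{-8d}$.

There are at most $kM\cdot8d\,2^{5d}\le2^{8d}$ pairs of a segment and an
admissible string. Since $(2/e)^{8d}+2^{-d}<1$, Lemma~\ref{separating}
completes the proof.
\end{proof}

Give weight $4$ to the letters of rank zero, weight $2^{i+1}$ to the letter
$i$ for $1\le i<r$, and weight $0$ to the other letters. Let $W(u)$ be the
total weight of a string $u$. A segment has exactly $K2^{-i-1}$ letters of
rank $i$ for each $i<r$. So every segment has weight $(r+1)K$.

\begin{lemma}\label{weight}
Let $u$ be admissible. Then $F(u)W(u)\le1$ if $t(u)<r$, and
$F(u)W(u)\le2^{2-r}$ if $t(u)\ge r$.
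\end{lemma}

\begin{proof}
Write $t=t(u)$ and $b=b(u)$. If $t=0$, then $u$ is a single letter, $F=1/4$
and $W=4$. If $t=1$, then $u$ consists of one letter $1$ and $b$ letters of
rank zero, so $W=4+4b\le4\cdot2^b=1/F$.

Let $t\ge2$. The letter of rank $t$ is unique in $u$. Reading away from it in
either direction, we see the ranks $\rho_1,\rho_2,\ldots$ The letters at
distances $2j-1$ and $2j$ on one side weigh at most $4+4j\le2^{j+2}$
together. A side with $b'$ letters of rank zero has length at most $2b'$,
so its weight is at most $8(2^{b'}-1)$. Hence the two sides together weigh at
most $8(2^b-1)$.

If $2\le t<r$, we get $W\le2^{t+1}+8(2^b-1)\le2^{t+1+b}=1/F$. If $t\ge r$,
the letter of rank $t$ weighs nothing, and $FW\le2^{2-t}\le2^{2-r}$.
\end{proof}

\begin{theorem}\label{final}
$\mu(n)=n+1$ for all $n\ge100$.
\end{theorem}

\begin{proof}
The lower bound was explained in the introduction. For the upper bound take
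the table from Lemma~\ref{frequency}, and let $\mathcal Q$ be the set of all
patterns with at most $n$ variables. By Theorem~\ref{descent} it is enough to
find a free phase for every occurrence of such a pattern in $\varphi(v)$.

Suppose first that no run covers a whole segment. Then the image of every run
is shorter than $2K$. By Lemma~\ref{runs},
$$
|S|\le2Kn=2nM/2^r<M/2,
$$
and the same lemma gives a free phase.

Now suppose that some run covers a segment. Let $X$ be the set of images of
the short variables, and let $X_0=\{u\in X: t(u)<r\}$. Apart from at most
$2\ell$ positions at its ends, the segment is tiled by strings from $X$ that
lie inside it. No letter weighs more than $2^r$. Comparing weights, we get
$$
(r+1)K\le2\ell2^r+\sum_{u\in X}(F(u)+\delta)K\,W(u).
$$
Divide by $K$, and use Lemma~\ref{weight}, $|X|\le n$ and $W(u)\le\ell2^r$:
$$
r+1\le|X_0|+n2^{2-r}+n\delta\ell2^r+\frac{2\ell2^r}{K}.
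$$
The last three terms are $n2^{2-r}\le n/(4d)<1/3$, then $1/2$, and
$1/(n\delta K)<1/6$. Their sum is less than $1$, so $|X_0|\ge r+1$.

Let $m$ be the number of long variables. Then
$$
|X\setminus X_0|\le n-m-(r+1)=d-r-m .
$$
A string in $X$ is shorter than $2^r$, so it contains at most one of the
$d-r+1$ letters $r,r+1,\ldots,d$. Therefore at least $m+1$ of these letters
appear in no string of $X$.

For each of them choose a phase that carries it. We obtain $m+1$ different
multiples of $2^r$. They lie outside $S$ and do not exceed
$M-2^r\le M-\ell$. The last $\ell$ positions covered by a long variable have
the same phases in all its appearances, and at most one of these phases is a
multiple of $2^r$. So the long variables exclude at most $m$ of the chosen
phases, and a free one remains.
\end{proof}

\section{Lower bounds}

It remains to show that the weak bound cannot be improved by more than a
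constant until it reaches $n$.

\begin{theorem}\label{general}
There is a constant $C$ such that for all $n\ge2$ and $s\ge1$
$$
\bigl|\,\mu(n,s)-\min\{n,\log(n\log n+\log s)\}\,\bigr|\le C .
$$
\end{theorem}

We need two lemmas to handle small $s$. In this section $k$ and $r$ are no
longer tied to the blocks. Call a nonempty string $z$ a \emph{repeat} of $V$
if $zbz$ is a factor of $V$ for some nonempty $b$.

\begin{lemma}\label{pieces}
For large enough $k$, every infinite sequence over $k$ letters has a factor
$V=z_1\ldots z_m$, where $3\le m\le49\cdot2^k/k$ and every $z_i$ is a repeat
of $V$.
\end{lemma}

\begin{proof}
Let $V$ be a shortest strongly doubled factor; it exists by Lemma~\ref{thin}.
Without its last letter $V$ is thin. Choose $r$ with $k/16<2^r\le k/8$. Call
a thin string with at most $r$ different letters a \emph{chunk}.

By~\eqref{split} and induction on $i\ge r$, a thin string with at most $i$
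different letters is a concatenation of at most $2^{i-r}$ chunks and at most
$2(2^{i-r}-1)$ single letters. So $V$ splits into at most
$3\cdot2^{k-r}<48\cdot2^k/k$ nonempty parts, each a chunk or a letter.

Every letter of $V$ is a repeat of $V$. So is every chunk that is used at
least three times. We cut the other chunks into letters. By
Lemma~\ref{thin} this adds at most
$$
2\cdot2^{r+1}\cdot k^r\,2^{3\cdot2^r}\le2^{3k/8+O(\log^2k)}
$$
parts, which is less than $2^k/k$ for large $k$. Finally, a repeat is shorter
than $|V|/2$, so $m\ge3$.
\end{proof}

\begin{lemma}\label{pattern}
For every $N\ge1$ there is an avoidable pattern $P_N$ with $24N+2$ variables
that has the following property. Let $w$ be a recurrent sequence (each of its
factors appears infinitely often). If a factor $V$ of $w$ is a concatenation
of $m$ repeats of $V$, where $3\le m\le N+2$, then $P_N$ occurs in $w$.
\end{lemma}

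\begin{proof}
First we express an equation $U=U'$ between two nonempty strings of
variables. Take new variables $e,f$ and form the two \emph{fragments}
$$
UeUfU,\qquad U'eU'fU' .
$$
If $h(U)=h(U')$ is a factor of a recurrent sequence, then $h(e)$ and $h(f)$
can be chosen so that both fragments become factors of it.

Conversely, suppose that $h$ maps both fragments to factors of $\rho$. Let
$t=1+\max\{\tp(h(U)),\tp(h(U'))\}$. The greatest letter of a factor is
unique, so both $h(e)$ and $h(f)$ contain letters that are at least $t$. Let
$e'$ be the part of $h(e)$ after the last such letter, and let $f'$ be the
part of $h(f)$ before the first one. By~\eqref{ruler},
$e'h(U)f'=Z_t=e'h(U')f'$. Hence $h(U)=h(U')$.

Now take variables $x_j,x'_j,y_j$ for $1\le j\le N$ and $w_j$ for
$1\le j<N$. Call $y_1$ and all $x_j,x'_j$ \emph{pieces}. For every piece $z$
take three more variables $a_z,b_z,c_z$. Consider the $3N$ equations
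\begin{align}
y_jx_jx'_j&=y_{j+1}w_j &&(1\le j<N),\label{chain}\\
y_Nx_Nx'_N&=a_zb_zc_z &&(z\text{ a piece}).\label{inside}
\end{align}
Replace each equation by its two fragments, and add the fragment $zb_zz$ for
every piece $z$. The pattern $P_N$ lists these $8N+1$ fragments, with a new
variable between every two neighbours. It has $(10N+2)+6N+8N$ variables.

Suppose that $h(P_N)$ is a factor of $\rho$. Then $h$ satisfies all the
equations. Choose a piece $z$ for which $t=\tp(h(z))$ is greatest.
By~\eqref{chain} and induction, $\tp(h(y_j))\le t$ for all $j$.
By~\eqref{inside}, $\tp(h(b_z))\le t$. So the greatest letter of $h(zb_zz)$
appears twice, which is impossible. By Theorem~\ref{zimin}, $P_N$ is
avoidable.

Finally, let $V=z_1\ldots z_m$ be as in the statement. For $1\le j\le N$ put
$i=\min\{j,m-2\}$ and
$$
h(y_j)=z_1\ldots z_i,\qquad h(x_j)=z_{i+1},\qquad h(x'_j)=z_{i+2}.
$$
Put $h(w_j)=z_{j+2}$ if $j<m-2$, and $h(w_j)=z_{m-1}z_m$ otherwise. Then
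\eqref{chain} holds and $h(y_Nx_Nx'_N)=V$. For a piece $z$ the string $h(z)$
is a repeat of $V$. Choose $h(b_z)$ so that $h(zb_zz)$ is a factor of $V$.
The parts of $V$ on the two sides of this $h(b_z)$ are nonempty; we take them
as $h(a_z)$ and $h(c_z)$. Now all equations hold, and their sides are factors
of $w$. Since $w$ is recurrent, we can choose images for all the variables
$e,f$, and then for the variables between the fragments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The upper bound follows from Theorem~\ref{weak} and
Corollary~\ref{fourteen}. For the lower bound we may assume that $n$ is
large. We consider two cases.

Let $\log s\le n\log n$. Put $k=\lfloor\log(n\log n)\rfloor-11$ and
$N=\lceil49\cdot2^k/k\rceil$. For large $n$ we have $k\ge\log n$, so
$2^k/k\le n/2048$ and $24N+2\le n$. By a standard compactness argument, for
every infinite sequence over a finite alphabet there is a recurrent sequence
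all of whose factors are factors of the first one. So
Lemmas~\ref{pieces} and~\ref{pattern} show that $P_N$ occurs in every
infinite sequence over $k$ letters. Hence $\mu(n,s)\ge\mu(n,1)>k$, as
required.

Let $\log s>n\log n$. Put $k=\min\{n,\lfloor\log\log s\rfloor-2\}$. Consider
the strongly doubled strings over $k$ letters that become thin when the last
letter is removed. By Lemma~\ref{thin} there are at most
$k\,2^{3\cdot2^k}\le2^{2^{k+2}}\le s$ of them. Viewed as patterns, they are
doubled and hence avoidable, and they have at most $n$ variables. Every
infinite sequence over $k$ letters has one of them as its shortest strongly
doubled factor. So again $\mu(n,s)>k$.
\end{proof}

\section{Acknowledgements}

The combination of ranks with incompressible bits is due to
Rumyantsev~\cite{rumyantsev}. The scheme of Theorem~\ref{descent} (mark a
place in each block, delete the variables that miss the marks, and lift an
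occurrence in $\rho$) follows Mel'nichuk~\cite{melnichuk}, who builds
on~\cite{zimin} and~\cite{bmt}. The weight count in Theorem~\ref{final} is an
analogue of the Kraft-type inequality for complete sets of words. Building a
pattern from fragments is Cassaigne's device of formulas
\cite[Chapter~3]{lothaire}.

\end{document}
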